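\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title[$BP$-module structure by cancellation]
{$BP$-homology of elementary abelian 2-groups: the module structure by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davis's formula for the $BP_*$-action, mod higher filtration, on tensor powers of $BP_*(B\Z/2)$. It rests on the fact that nonzero polynomials in the lowering operators act surjectively, and it does not need the Johnson--Wilson basis theorem. His explicit formula for multiplication by $2$ follows by summing one identity over all linear forms.
\end{abstract}
\maketitle

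\section{Introduction and results}\label{intro}
We write $BP_*(-)$ for reduced Brown--Peterson homology at the prime $2$, with $BP_*=\Z_{(2)}[v_1,v_2,\ldots]$ and $v_0=2$. Fix $k\ge1$, and put
$$Q=\bigotimes\nolimits_{BP_*}^kBP_*(B\Z/2),\qquad \m=(v_0,v_1,\ldots),\qquad F_s=\m^sQ.$$
In \cite{D}, Davis found how $v_0,\ldots,v_{k-1}$ act on the quotients $F_s/F_{s+1}$. We give simpler proofs of this result (Theorem \ref{main}) and of its explicit form for $v_0$ (Theorem \ref{v0}). His other explicit formulas are recovered in Theorems \ref{lk} and \ref{k3} and in Section \ref{dickson}.

We take two standard facts as our starting point. Let $[2](t)=\sum_{n\ge0}a_nt^{n+1}$ be the $2$-series. First, the Gysin sequence shows that $BP_*(B\Z/2)$ is presented by generators $z_i$ of degree $2i-1$ and relations
\begin{equation}\label{pres}\sum_{n\ge0}a_nz_{i-n}=0\end{equation}
for $i\ge1$, where $z_i$ means $0$ if $i\le0$; see \cite{JW}. Second,
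\begin{equation}\label{two}[2](t)\equiv\sum_{\ell\ge0}v_\ell t^{2^\ell}\pmod{\m^2}.\end{equation}
Indeed, for Araki's generators $[2](t)$ is the formal group sum of the terms $v_\ell t^{2^\ell}$ \cite[\S A2.2]{R}, and any two choices of generators agree mod $\m^2$.

The module $Q$ is generated by the classes $z_I=z_{i_1}\otimes\cdots\otimes z_{i_k}$. Let $x_i$ be the $BP_*$-linear operator which lowers the $i$th subscript by $1$. It respects (\ref{pres}), and so acts on $Q$. Thus, with $R=\F_2[x_1,\ldots,x_k]$,
$$G=\bigoplus_{s\ge0}F_s/F_{s+1}$$
is a module over $R[v_0,v_1,\ldots]$, generated by the $z_I$. Each $x_i$ preserves $s$, and each $v_j$, including $v_0$, raises $s$ by $1$. An element of $G$ is killed by all monomials of large degree in the $x_i$, so the infinite sums of operators below are finite on each element.

Write $m_{t_1,\ldots,t_k}\in R$ for the sum of the distinct monomials obtained from $x_1^{t_1}\cdots x_k^{t_k}$ by permuting the variables. The main theorem, proved in Section \ref{mainsec}, is the following.

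\begin{thm}[{\cite[Thm 1.1]{D}}]\label{main}
For $0\le j<k\le\ell$, the quotient
$$p_{\ell,j}=\frac{m_{2^0,\ldots,\widehat{2^j},\ldots,2^{k-1},2^\ell}}{m_{2^0,\ldots,2^{k-1}}},$$
in which the hat marks an omitted entry, is a symmetric polynomial in $R$ of degree $2^\ell-2^j$. For every $s\ge0$,
$$v_j=\sum_{\ell\ge k}v_\ell\,p_{\ell,j}\quad\text{as maps }F_s/F_{s+1}\to F_{s+1}/F_{s+2}.$$
\end{thm}

The proof in \cite{D}, the only earlier one we know, starts from the theorem of Johnson and Wilson \cite[Thm 3.2]{JW} that the $z_I$ are a basis of $G$ over $\F_2[v_k,v_{k+1},\ldots]$. It argues from uniformity and naturality that the action is given by some unknown polynomials, and then uses independence of the $v_\ell$-components to get linear equations for them. We keep the relations (\ref{rel}) and the use of Cramer's rule from that proof. The basis theorem and the uniformity and naturality arguments are all replaced by Lemma \ref{onto}, which allows a determinant to be cancelled. The spanning half of the Johnson--Wilson theorem then becomes a consequence. The independence half is neither used nor reproved here.

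The remaining theorems are proved in Section \ref{explicit}. The first describes multiplication by $2$. Let $V\subset R$ be the $\F_2$-span of $x_1,\ldots,x_k$.

\begin{thm}\label{v0}
For $\ell\ge k$,
$$p_{\ell,0}=\sum_{0\ne y\in V}y^{2^\ell-1}=\sum_f\prod_{i=0}^{\ell-1}x_{f(i)}^{2^i},$$
the last sum being over the surjections $f:\{0,\ldots,\ell-1\}\to\{1,\ldots,k\}$.
\end{thm}

Collecting the surjections with the same set of fibers gives one term $m_{n_1,\ldots,n_k}$ for each partition of $\{1,2,4,\ldots,2^{\ell-1}\}$ into $k$ blocks, the $n_i$ being the block sums. The equality of the outer expressions in Theorem \ref{v0} is \cite[Thm 1.7]{D}. It is proved there by multiplying through by the denominator and cancelling terms with an involution defined in three cases \cite[Prop 3.2]{D}. The power sum in the middle makes that construction unnecessary.

\begin{thm}[{\cite[Thm 1.5]{D}}]\label{lk}
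For $0\le j<k$, the polynomial $p_{k,j}$ is the part of degree $2^k-2^j$ of $\prod_{i=1}^k(1+x_i+x_i^2+x_i^4+x_i^8+\cdots)$.
\end{thm}

The last result is a compact form of \cite[Thm 1.3]{D}. As usual, $e_n$ and $h_n$ are the elementary and complete symmetric polynomials.

\begin{thm}\label{k3}
For $k=3\le\ell$,
$$p_{\ell,2}=h_{2^\ell-4}+\frac{p_{\ell,0}}{e_3},\qquad
p_{\ell,1}=e_3h_{2^\ell-5}+\frac{e_2\,p_{\ell,0}}{e_3}.$$
\end{thm}

The algebraic tools we use are classical. That $p_{\ell,j}$ is a polynomial goes back to Moore \cite{Mo} and Dickson \cite{Di}; it is the Schur function of hook shape $(\ell-k+1,1^{k-1-j})$ in Macdonald's seventh variation \cite{Ma}. The polynomial $\prod_{y\in V}(t+y)$ is the standard device of that subject \cite{W}. Evaluating power sums by means of additive polynomials is an idea of Carlitz, surveyed in \cite{T}, and the vanishing of the low power sums is well known (see, e.g., \cite[Lemma 2.5]{G}). Lemma \ref{onto} is the divisibility of Macaulay's module of inverse polynomials. In topology, the closest relative of our argument outside \cite{D} is Strickland's observation \cite[\S2]{St} that a determinant formed from the $p$-series is killed by $v_0,\ldots,v_n$ in $BP\langle n\rangle^*(B(\Z/p)^{n+1})$.

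\section{Proof of Theorem \ref{main}}\label{mainsec}
We need one lemma.

\begin{lem}\label{onto}
Every nonzero homogeneous $f\in R$ acts surjectively on $G$.
\end{lem}
\begin{proof}
Identify the $\F_2$-vector space on the symbols $z_I$ with the graded dual of $R$, making $z_I$ dual to $x_1^{i_1-1}\cdots x_k^{i_k-1}$. The lowering action of $f$ on this space is the transpose of multiplication by $f$. Multiplication is injective, so its transpose is surjective. Hence the submodule $fG$ contains every generator $z_I$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta=\det(x_i^{2^j})$, where $1\le i\le k$ and $0\le j<k$. For $\ell\ge0$, let $\Delta_{\ell,j}$ be the determinant obtained by replacing the column $(x_i^{2^j})_i$ by $(x_i^{2^\ell})_i$. Since signs do not matter mod $2$, we have $\Delta=m_{2^0,\ldots,2^{k-1}}\ne0$, and $p_{\ell,j}=\Delta_{\ell,j}/\Delta$ for $\ell\ge k$. By Cramer's rule, the $p_{\ell,j}$ are the unique elements of the fraction field of $R$ such that
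\begin{equation}\label{key}y^{2^\ell}=\sum_{j=0}^{k-1}p_{\ell,j}\,y^{2^j}\end{equation}
for $y=x_1,\ldots,x_k$. Both sides are additive in $y$, so (\ref{key}) holds for all $2^k$ elements $y\in V$. Therefore $\sum_jp_{\ell,j}t^{2^j}$, which has degree less than $2^k$, is the remainder of $t^{2^\ell}$ on division by $\prod_{y\in V}(t+y)$. This divisor is monic and lies in $R[t]$, so $p_{\ell,j}\in R$. The symmetry and the degree of $p_{\ell,j}$ are clear from its definition.

By (\ref{pres}), the operator $[2](x_i)$ is zero on $Q$. So (\ref{two}) gives
\begin{equation}\label{rel}\sum_{\ell\ge0}v_\ell\,x_i^{2^\ell}=0\quad\text{on }G,\qquad 1\le i\le k.\end{equation}
Fix $j<k$. Multiply the $i$th relation by the cofactor of $x_i^{2^j}$ in $\Delta$, and add, to get $\sum_{\ell\ge0}v_\ell\Delta_{\ell,j}=0$. For $\ell<k$, the determinant $\Delta_{\ell,j}$ has a repeated column unless $\ell=j$, when it is $\Delta$. Thus
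$$\Bigl(v_j+\sum_{\ell\ge k}v_\ell\,p_{\ell,j}\Bigr)\Delta=0\quad\text{on }G.$$
Since $\Delta G=G$ by Lemma \ref{onto}, the operator in parentheses is zero on $G$.
\end{proof}

\section{Proofs of the explicit formulas}\label{explicit}
All three formulas come from (\ref{key}).

\begin{proof}[Proof of Theorem \ref{v0}]
Put $\sigma_n=\sum_{0\ne y\in V}y^{2^n-1}$, so that $\sigma_0=2^k-1=1$ in $R$. For $n\ge1$, the equation $2^n-1=1+2+\cdots+2^{n-1}$ gives
$$\sigma_n=\sum_{S\subseteq\{1,\ldots,k\}}\ \prod_{i=0}^{n-1}\ \sum_{r\in S}x_r^{2^i}
=\sum_f2^{\,k-|\operatorname{im}f|}\prod_{i=0}^{n-1}x_{f(i)}^{2^i}.$$
Here $f$ runs over all maps $\{0,\ldots,n-1\}\to\{1,\ldots,k\}$, and the coefficient counts the sets $S$ containing the image of $f$. Only the surjections survive mod $2$. This proves the second equality of the theorem, and shows that $\sigma_n=0$ for $0<n<k$. Now divide (\ref{key}) by $y$ and sum over the nonzero $y\in V$:
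\[\sigma_\ell=\sum_{j=0}^{k-1}p_{\ell,j}\,\sigma_j=p_{\ell,0}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lk}]
This is Davis's verification, recast with a generating function. The series $L(t)=\sum_{n\ge0}t^{2^n}$ satisfies $L(t)(1+L(t))=t$. Let $g_d$ be the part of degree $d$ of $\prod_r(1+L(x_r))$. Then
$$L(x_i)\sum_{d\ge0}g_d=x_i\prod_{r\ne i}(1+L(x_r)).$$
The right side has no term of degree $2^k$, because $2^k-1$ is not a sum of fewer than $k$ powers of $2$. Hence $x_i^{2^k}=\sum_{j<k}g_{2^k-2^j}\,x_i^{2^j}$ for every $i$, and uniqueness in (\ref{key}) gives $p_{k,j}=g_{2^k-2^j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3}]
Let $w_i=\prod_{r\ne i}(x_i+x_r)^{-1}$, and put $\delta_n=\sum_iw_ix_i^n$ for $n\in\Z$. Expand the partial fraction identity
$$\frac1{(u+x_1)(u+x_2)(u+x_3)}=\sum_{i=1}^3\frac{w_i}{u+x_i}$$
in powers of $u^{-1}$ to get $\delta_0=\delta_1=0$ and $\delta_n=h_{n-2}$ for $n\ge2$. Expand it in powers of $u$ to get $\delta_{-1}=1/e_3$ and $\delta_{-2}=e_2/e_3^2$. Multiplying (\ref{key}) for $y=x_i$ by $w_ix_i^{-n}$ and summing over $i$ yields
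$$\delta_{2^\ell-n}=p_{\ell,0}\,\delta_{1-n}+p_{\ell,1}\,\delta_{2-n}+p_{\ell,2}\,\delta_{4-n}.$$
The cases $n=2$ and $n=3$ are the two assertions.
\end{proof}

The coefficients listed in \cite[Thm 1.3]{D} can now be read off. By Theorem \ref{v0}, a monomial $x_1^ax_2^bx_3^c$ of degree $2^\ell-1$ occurs in $p_{\ell,0}$ exactly when $a,b,c>0$ and the binary expansions of $b$ and $c$ are disjoint. Its coefficient is therefore $\binom{b+c}c$ if $abc>0$, and $0$ otherwise. By Theorem \ref{k3}, a monomial $x_1^ax_2^bx_3^c$ of degree $2^\ell-4$ has coefficient $1+\binom{b+c+2}{c+1}$ in $p_{\ell,2}$. One of degree $2^\ell-2$ with $a\ge b\ge c>0$ has coefficient
$$1+\tbinom{b+c}c+\tbinom{b+c+1}c+\tbinom{b+c+1}{c+1}\equiv1+\tbinom{b+c}{c-1}+\tbinom{b+c+1}{c+1}$$
in $p_{\ell,1}$. That coefficient is instead $b+1$ if $a\ge b>c=0$, and $0$ if $b=c=0$.

\section{Formulas in terms of Dickson invariants}\label{dickson}
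For $\ell=k$, the division in Section \ref{mainsec} reads
$$\prod_{y\in V}(t+y)=t^{2^k}+\sum_{j=0}^{k-1}p_{k,j}\,t^{2^j}.$$
The coefficient of $t^{2^j}$ on the left is, by definition, the Dickson invariant $c_j$ \cite{W}. So $p_{k,j}=c_j$. In \cite[Thm 4.8]{D}, Steenrod operations are used to express $p_{k+1,j}$ and $p_{k+2,j}$ in terms of the $c_i$. The following recursion does this for every $\ell$. It is not new: formulas of this kind occur in work on Milnor operations in the Dickson algebra, such as \cite{Su}. Terms with a negative subscript are $0$.

\begin{prop}\label{rec}
For $0\le j<k\le\ell$, we have $p_{\ell+1,j}=p_{\ell,j-1}^2+c_j\,p_{\ell,k-1}^2$.
\end{prop}
\begin{proof}
Square (\ref{key}), substitute $y^{2^k}=\sum_jc_jy^{2^j}$ in the last term, and use uniqueness in (\ref{key}).
\end{proof}

The case $j=0$ is \cite[Prop 4.3]{D}. Applying the recursion once and then twice gives the two formulas of \cite[Thm 4.8]{D}:
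\begin{align*}
p_{k+1,j}&=c_{j-1}^2+c_jc_{k-1}^2,\\
p_{k+2,j}&=c_{j-2}^4+c_{j-1}^2c_{k-1}^4+c_j\bigl(c_{k-2}^4+c_{k-1}^6\bigr).
\end{align*}

\end{document}
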